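# You Have to Draw the Line Somewhere: A Grid Theorem for Message Sequence Charts and the Limits of Communicating Finite-State Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Communicating finite-state machines (CFMs) are as expressive as monadic second-order (MSO) logic when channels are bounded, and strictly weaker in general. We locate the boundary. For a class of message sequence charts (MSCs) closed under deleting messages and internal events, the following are equivalent: CFMs capture MSO logic; CFMs can be complemented; CFMs capture propositional dynamic logic (PDL) with converse; the class has bounded tree-width. In particular, PDL with converse cannot be translated into CFMs, which answers a question left open by Bollig, Kuske, and Meinecke. The proof rests on a grid theorem: every class of MSCs either contains arbitrarily large grids as sub-MSCs, or has linear layouts of bounded width that are first-order definable with set parameters. As a further consequence, nonemptiness of CFMs is undecidable over every class of unbounded tree-width.

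## 1 Introduction

The theorem of Büchi, Elgot, and Trakhtenbrot says that finite automata and monadic second-order (MSO) logic define the same word languages (see [21]). Every MSO specification of a sequential system therefore has a finite-state implementation, and so does its negation.

For processes that communicate through FIFO channels, executions are *message sequence charts* (MSCs) and implementations are *communicating finite-state machines* (CFMs) [6]. The classical theorem survives if channels are universally bounded [10, 14] or existentially bounded [8]. Over all MSCs it fails, and CFMs are not closed under complement [5]. Bollig, Fortin, and Gastin [3] determined what remains: CFMs capture existential MSO logic with the happened-before relation. Their proof goes through a star-free propositional dynamic logic (PDL) with converse. These results describe the two ends of a spectrum and leave the following question:

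> *Over which classes of executions can every specification be implemented by a communicating finite-state machine?*

We answer it for all *hereditary* classes, that is, classes closed under deleting messages and internal events. Bounded tree-width is necessary and sufficient. The answer is the same whether specifications are MSO sentences, complements of CFMs, or sentences of PDL with converse. The proof has three parts:

1. Every class of MSCs contains arbitrarily large grids or has definable layouts of bounded width.
2. Along such layouts, MSO sentences can be translated into CFMs.
3. On grids, one fixed PDL sentence with a single Kleene star cannot be translated.

The first part is the main work, and it holds for arbitrary classes. The grid-minor theorem [18] does not suffice for our purpose. The paths of a minor can be long, and process edges can join them in many places. A CFM can send information along these edges, and deleting messages does not remove them. In our grids, each column is an interval of a process, and neighbouring cells of a row are joined by a single message.

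The grid theorem has two further consequences. First, a class of MSCs of bounded tree-width has bounded cutwidth, and hence bounded path-width. Second, restricting CFMs to a class of executions can make their nonemptiness problem decidable only if the class has bounded tree-width.

**Related Work.** Bollig, Kuske, and Meinecke [4] translated PDL into CFMs when each path expression moves only forward or only backward, and showed that intersection of paths cannot be translated. Whether converse can be translated remained open; see also Mennicke [16, Section 1]. We show that it cannot, already for two processes and without labels.

Madhusudan and Parlato [15] and Aiswarya, Gastin, and Narayan Kumar [1] established tree-width and split-width as general reasons for decidability. They use tree automata that run on decompositions, whereas a CFM must run on the MSC itself. Seese [20] showed that unbounded tree-width makes MSO logic with edge-set quantifiers undecidable. For MSCs, we obtain undecidability already for nonemptiness of CFMs.

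Several ideas below come from earlier work. Our grids resemble the long path property of permutation classes, which Jelínek, Opler, and Pekárek [11] use to force large tree-width. Bojańczyk and Pilipczuk [2] define tree decompositions in MSO logic; we need first-order formulas in order to apply [3]. Running a word automaton along a definable order is the method of [3, Section 5]. Encoding permutations by wires is familiar from lower bounds for existential MSO logic and tiling systems [12, 19]. The communication bound we use is due to Raz and Spieker [17].

**Outline.** Section 2 gives the definitions and states the main theorem. Section 3 proves the grid theorem, and Section 4 derives the main theorem from it. Section 5 contains applications, and Section 6 lists open questions.

## 2 Preliminaries

Fix a finite nonempty set $P$ of processes, and let $\mathit{Ch}=\{(p,q)\in P^2\mid p\ne q\}$ be the set of channels.

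### 2.1 Message Sequence Charts

An *MSC* over a finite alphabet $\Sigma$ is a tuple $M=(E,\to,\lhd,\mathit{loc},\lambda)$. The set $E$ of events is finite and nonempty. Each event $e$ has a process $\mathit{loc}(e)\in P$ and a label $\lambda(e)\in\Sigma$. We require the following.

- The events of each process are totally ordered. The union of these orders is $\le_{\mathsf{proc}}$, and $\to$ is its successor relation.
- A *message* $e\lhd f$ joins a send event $e$ to a receive event $f$ on another process. Each event belongs to at most one message. Events that belong to none are *internal*.
- The messages of each channel are received in the order in which they are sent (FIFO).
- The relation ${\to}\cup{\lhd}$ is acyclic. Its reflexive transitive closure is the happened-before relation $\le$.

An *interval* is a nonempty set of consecutive events of one process. The *hull* of a nonempty set of events of one process is the least interval containing it. Let $\sqsubset$ be the strict total order on $E$ that lists the processes one after another, in a fixed order. For sets, $I\sqsubset J$ means that all of $I$ precedes all of $J$.

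For nonempty $X\subseteq E$, the *induced* MSC $M[X]$ has events $X$, the inherited process orders, and the messages with both ends in $X$. *Erasing* a message turns its two ends into internal events.

A *class* $\mathcal C$ is a set of unlabelled MSCs, and $\mathcal C_\Sigma$ is the set of all $\Sigma$-labellings of its elements. The class is *hereditary* if $M[X]\in\mathcal C$ whenever $M\in\mathcal C$ and $X$ contains both ends or neither end of each message. Examples are all MSCs, the MSCs that use a given set of channels, and the existentially $B$-bounded MSCs. The latter are those having a linear extension of $\le$ in which no channel ever holds more than $B$ messages.

Let $G(M)$ be the undirected graph on $E$ with edges ${\to}\cup{\lhd}$. The *tree-width* of $M$ is that of $G(M)$. A *layout* of $M$ is any total order on $E$; it need not extend $\le$. Its *width* is the largest number of edges between a prefix and its complement. The least width of a layout is the *cutwidth*, which is an upper bound on path-width and tree-width.

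The *span* of a path is the shortest segment of the layout containing it. We use the following observation twice.

**(S)** In a layout of width at most $w$, any family of edge-disjoint paths of positive length can be coloured with $2w$ colours so that paths of the same colour have disjoint spans.

Indeed, a path whose span contains $e$ crosses the gap just before or just after $e$. So each event lies in at most $2w$ spans, and greedy colouring from left to right succeeds.

**Example 1.** Let $p$ and $q$ each send $n$ messages to the other before receiving any. This MSC is not existentially $(n-1)$-bounded. Its graph consists of two ladders joined by two edges. Listing one ladder rung by rung, and then the other, gives a layout whose width is bounded independently of $n$.

### 2.2 MSO Logic and PDL

MSO formulas are built from $p(x)$, $a(x)$, $x=y$, $x\to y$, $x\lhd y$, $x\le y$, and $x\in X$, using Boolean connectives and quantifiers over events and sets of events. First-order (FO) formulas have no set quantifiers. Existential MSO (EMSO) formulas have the form $\exists X_1\ldots\exists X_r.\,\varphi$ with $\varphi$ in FO.

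*PDL with converse* (CPDL) has sentences $\xi$, event formulas $\varphi$, and path formulas $\pi$:

$$
\begin{aligned}
\xi&::=\mathsf E\varphi\mid\xi\vee\xi\mid\neg\xi\\
\varphi&::=p\mid a\mid\varphi\vee\varphi\mid\neg\varphi\mid\langle\pi\rangle\varphi\\
\pi&::={\to}\mid{\leftarrow}\mid{\lhd}\mid{\lhd^{-1}}\mid\{\varphi\}?\mid\pi\cdot\pi\mid\pi\cup\pi\mid\pi^*
\end{aligned}
$$

Path formulas denote binary relations on events. The test $\{\varphi\}?$ is the identity on the events satisfying $\varphi$, and the three operations are composition, union, and reflexive transitive closure. An event satisfies $\langle\pi\rangle\varphi$ if it is $\pi$-related to an event satisfying $\varphi$. The sentence $\mathsf E\varphi$ says that some event satisfies $\varphi$. We write $\mathsf A\varphi$ for $\neg\mathsf E\neg\varphi$ and $\langle\pi\rangle$ for $\langle\pi\rangle\mathit{true}$. Every CPDL sentence can be written in MSO logic, since transitive closure is MSO-definable.

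### 2.3 Communicating Finite-State Machines

A *CFM* consists of a finite set of message values, a finite transition system with an initial state for each process, and a set of accepting tuples of states. Each transition carries a label and an action. The action is internal, sends a value to another process, or receives a value from another process.

A *run* on an MSC assigns to each event a transition with the matching label and kind of action. On each process, the transitions form a path from the initial state. The two ends of each message carry the same value. The run is *accepting* if the tuple of last states is accepting.

**Fact 2** ([3]). *A set of MSCs is the language of a CFM if and only if it is EMSO-definable. The translations are effective.*

A sentence is *implementable over $\mathcal C$* if some CFM accepts, among the MSCs in $\mathcal C_\Sigma$, exactly its models. CFMs *can be complemented over $\mathcal C$* if, for each CFM, another CFM accepts, among the MSCs in $\mathcal C_\Sigma$, exactly those that the first rejects. We can now state the main theorem.

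**Theorem 3.** *For a hereditary class $\mathcal C$, the following are equivalent.*

1. *$\mathcal C$ has bounded tree-width.*
2. *For every $\Sigma$, every MSO sentence is implementable over $\mathcal C$.*
3. *For every $\Sigma$, CFMs can be complemented over $\mathcal C$.*
4. *For every $\Sigma$, every CPDL sentence is implementable over $\mathcal C$.*

## 3 A Grid Theorem for MSCs

Labels play no role in this section, and classes need not be hereditary.

### 3.1 Patterns, Bands, and Grids

A *pattern* is a finite, weakly connected directed graph $\Gamma=(V,A)$ whose arcs are labelled by channels, with $\emptyset\ne A\subseteq V\times\mathit{Ch}\times V$. A *homomorphism* is a map on vertices that preserves labelled arcs.

A *copy* of $\Gamma$ in $M$ is a family $(J_v)_{v\in V}$ of pairwise disjoint intervals such that, for each arc $(u,c,v)$, some message of channel $c$ is sent in $J_u$ and received in $J_v$. Such a message is a *witness* of the arc. The process containing $J_v$ is determined by $\Gamma$. By FIFO and connectivity, we have:

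**(O)** If $(J_v)$ and $(J'_v)$ are disjoint copies of $\Gamma$ and $J_v\sqsubset J'_v$ for one $v$, then this holds for all $v$.

A *$\Gamma$-band of width $n$* consists of pairwise disjoint intervals $(I_v)_{v\in V}$, called *columns*. Each column is partitioned into intervals $I_{v,1}\sqsubset\dots\sqsubset I_{v,n}$, called *cells*. We require that each *slice* $(I_{v,i})_{v\in V}$ be a copy of $\Gamma$. We also regard slices and bands as sets of events.

A pattern is *wide* in $\mathcal C$ if the MSCs in $\mathcal C$ have bands of that pattern of arbitrarily large width. Let $W(\mathcal C)$ be the set of wide patterns, up to isomorphism. Passing to induced MSCs or erasing messages creates no new wide patterns. Indeed, a band in the smaller MSC gives a band in the original one with the same witnesses: take the hulls of the columns and enlarge the cells to fill them.

Suppose $\Gamma$ has vertices $0,\dots,t$, one arc between $j-1$ and $j$ for each $1\le j\le t$, and no other arcs. The directions and channels are arbitrary. If $M$ has a $\Gamma$-band of width $n$, we say that $M$ *contains a $(t,n)$-grid*. The grid itself is the MSC obtained by keeping one witness for each arc in each slice and deleting all other events.

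**Example 4.** Let $p$ send $n$ messages to $q$, and let both processes answer each message immediately until $r$ round trips have been completed. The result is a $(2r,n)$-grid. In a general grid, the columns need not occur in chronological order.

**Lemma 5.** *In a wide pattern, each vertex has at most one outgoing and at most one incoming arc for each channel. Every endomorphism of a wide pattern is an automorphism.*

*Proof.* Suppose $(v,c,u)$ and $(v,c,u')$ are arcs with $u\ne u'$. Take a band of width $2$, say with $I_u\sqsubset I_{u'}$. The witness from $I_{v,1}$ to $I_{u',1}$ is sent before the witness from $I_{v,2}$ to $I_{u,2}$ and received after it. This contradicts FIFO. Incoming arcs are treated in the same way.

It follows that an endomorphism fixing a vertex also fixes its neighbours, and hence is the identity. Every endomorphism has an idempotent positive power. This power fixes a vertex, so it is the identity. ∎

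### 3.2 Main Result

A class $\mathcal C$ has *definable layouts* if there are a number $w$ and an FO formula $\varphi(x,y,X_1,\dots,X_r)$ with the following property. In every $M\in\mathcal C$, for some values of the parameters $X_1,\dots,X_r$, the formula defines a layout of width at most $w$. Here $\varphi$ may use only $\le_{\mathsf{proc}}$, $\lhd$, the process predicates, and the parameters. Such formulas can be relativized to induced MSCs. Note that they can define $\sqsubset$, and that $\le_{\mathsf{proc}}$ is FO-definable from $\le$.

**Theorem 6 (Grid theorem).** *For every class $\mathcal C$, the following are equivalent.*

- (a) *$\mathcal C$ has bounded tree-width.*
- (b) *For some $t$, no MSC in $\mathcal C$ contains a $(t,t)$-grid.*
- (c) *$W(\mathcal C)$ is finite.*
- (d) *$\mathcal C$ has definable layouts.*

Three implications are short. If $M$ contains a $(t,t)$-grid, contracting the cells exhibits the $t\times t$ grid graph as a minor of $G(M)$. For $t\ge2$, this graph has tree-width $t$, so (a) implies (b). Under (b), a wide pattern has no simple undirected path with $t$ arcs. It is connected and has degree at most $2|\mathit{Ch}|$ by Lemma 5, so its size is bounded. This gives (c). Finally, (d) implies (a) because cutwidth bounds tree-width.

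It remains to prove that (c) implies (d).

### 3.3 From Wide Patterns to Layouts

We first show that many disjoint copies of a pattern line up to form a band, once some of its vertices have been identified.

**Lemma 7.** *For every class $\mathcal C$ and every $k$, there is $N$ with the following property. Suppose $M\in\mathcal C$ has $N$ pairwise disjoint copies of a pattern $\Delta$ with at most $k$ vertices. Then there is a homomorphism $h$ from $\Delta$ to a wide pattern. Moreover, $h(u)\ne h(v)$ whenever all $N$ intervals of $u$ precede all $N$ intervals of $v$.*

*Proof.* There are finitely many patterns with at most $k$ vertices. Choose $n\ge3$ such that each of them is wide as soon as it has a band of width $n$ somewhere in $\mathcal C$.

By (O), we can number the copies $(J^i_v)_v$ so that $J^i_v\sqsubset J^j_v$ for all $v$ and all $i<j$. Colour the pair $i<j$ by the set $\{(u,v)\mid J^i_u\sqsubset J^j_v\}$. For large $N$, Ramsey's theorem gives $n$ copies on which the colour is constant. Keep these and renumber them $1,\dots,n$.

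Write $u\sim v$ if $J^i_u\sqsubset J^j_v$ and $J^i_v\sqsubset J^j_u$ for all $i<j$. This relation is reflexive and symmetric. It is also transitive: $u\sim v\sim w$ gives $J^1_u\sqsubset J^2_v\sqsubset J^3_w$, and symmetrically, and the colour is constant. Equivalent vertices lie on the same process, since their intervals alternate.

If $u\not\sim v$, then $J^n_u\sqsubset J^1_v$ or $J^n_v\sqsubset J^1_u$. So all intervals of one vertex precede all intervals of the other. The intervals of a vertex cannot separate those of two equivalent vertices in this way. Hence the hulls of distinct equivalence classes, taken over all $n$ copies, are disjoint. Within a class, all intervals of copy $i$ precede all intervals of copy $i+1$.

These hulls are therefore the columns of a band of width $n$ for the quotient $\Delta/{\sim}$, which is thus wide. The quotient map has the required properties. ∎

We prove that (c) implies (d) by induction on $|W(\mathcal C)|$, for all classes simultaneously. If $W(\mathcal C)$ is empty, apply Lemma 7 to single messages, viewed as copies of a pattern with one arc. It shows that the number of messages is bounded, so $\sqsubset$ is a layout of bounded width.

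Now let $W(\mathcal C)$ be finite and nonempty. In the rest of this section, *bounded* means bounded by a number depending only on $\mathcal C$. We will choose a maximal wide pattern $\Gamma$ and pack each MSC with $\Gamma$-bands. We then cut the bands into blocks along small edge cuts. The pattern $\Gamma$ will be wide neither in the blocks nor in what remains, so induction applies to both.

**A maximal pattern.** Choose $\Gamma=(V,A)\in W(\mathcal C)$ that is maximal in the homomorphism preorder, and let $s=|V|$. If $h:\Gamma\to\Gamma'$ is a homomorphism to a wide pattern, then there is a homomorphism $g:\Gamma'\to\Gamma$. By Lemma 5, both $gh$ and $hg$ are automorphisms. Thus:

**(M)** Every homomorphism from $\Gamma$ to a wide pattern is an isomorphism.

In a $\Gamma$-band, call an event of $I_v$ *foreign* if it sends on a channel for which $v$ has no outgoing arc, or receives on a channel for which $v$ has no incoming arc. A slice or band is *clean* if it has no foreign event. Clean bands have the following locality property.

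**(L)** In a clean band of width $n$, an edge with one end in slice $i$, where $1<i<n$, has its other end in slice $i-1$, $i$, or $i+1$. If the edge is a message of channel $c$ from $I_u$ to $I_v$, then $(u,c,v)\in A$.

This is clear for process edges. For a message, its end in slice $i$ is not foreign, so it corresponds to an arc. By FIFO, the message lies between the witnesses of that arc in slices $i-1$ and $i+1$.

**Claim 8.** *There is $d$ such that every $\Gamma$-band in an MSC of $\mathcal C$ has at most $d$ slices that are not clean.*

*Proof.* Choose a foreign event $e_i$ in each such slice $i$, and let $e'_i$ be the other end of its message. Draw an arrow from $i$ to $j\ne i$ if $e'_i$ lies in slice $j$. A loopless graph of out-degree at most one is 3-colourable. So we can keep a third of these slices with no arrows between them.

Extend each retained slice by the message joining $e_i$ and $e'_i$. This adds an arc to $\Gamma$. If $e'_i$ is outside the slice, it also adds a vertex, with interval $\{e'_i\}$. We obtain pairwise disjoint copies of patterns extending $\Gamma$, and there are boundedly many possible extensions.

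If there are too many copies, Lemma 7 gives a homomorphism $h$ from one such extension to a wide pattern. Let $v$ be the vertex whose cell contains the foreign event. Then $h(v)$ has an arc of a channel and direction for which $v$ has no arc in $\Gamma$. So the restriction of $h$ to $\Gamma$ is not an isomorphism, contradicting (M). ∎

**An optimal packing.** For each $M\in\mathcal C$, fix a family of pairwise disjoint clean $\Gamma$-bands that maximizes the *score*

$$\sum_{D}\bigl(\operatorname{width}(D)-1\bigr).$$

We call these bands *members*. An *atom* is a cell of a member, or a maximal interval of events belonging to no member. The atoms partition $E$ into intervals.

**Claim 9.** *For every $a$, there is $f(a)$ such that the following holds in every $M\in\mathcal C$. If a $\Gamma$-band has a choice of witnesses whose ends lie in at most $a$ atoms, then its width is less than $f(a)$.*

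*Proof.* In each column, list the ends of the witnesses in process order. Along this list, the atom changes fewer than $a$ times. Call a slice *bad* if it is not clean, or if it contains a listed event whose atom differs from that of its predecessor in the list. There are at most $d+sa$ bad slices.

Suppose the width is at least $f(a)=(d+sa+1)(2s+3)$. Then there are $2s+2$ consecutive slices none of which is bad. Keep these slices, and shrink each column to the hull of their listed events. We obtain a clean band $B$ of width $2s+2$, each of whose columns lies in a single atom.

The band $B$ meets at most $s$ slices of members. Removing a slice from a member leaves at most two clean bands and lowers the score by at most $2$. Remove all slices that meet $B$, and add $B$ to the family. The score increases by at least $(2s+1)-2s$, a contradiction. ∎

Let $\ell\ge2$ exceed the number of vertices of every pattern in $W(\mathcal C)$. Let $\mathcal C_1$ consist of all $M[X]$, where $M\in\mathcal C$ and $X$ lies within at most $2\ell$ consecutive slices of a member. By Claim 9, we have $W(\mathcal C_1)\subseteq W(\mathcal C)\setminus\{\Gamma\}$. By induction, $\mathcal C_1$ has definable layouts, say of width at most $w_1\ge1$.

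**Small cuts.** A *window* is the union of $\ell$ consecutive slices of a member, not including the first or last slice of that member.

**Claim 10.** *There is $b$ such that every window $U$ has a partition into sets $L$ and $R$ with at most $b$ edges between them, where $L$ contains the first slice of $U$ and $R$ contains the last.*

*Proof.* By Menger's theorem, it suffices to bound the number of edge-disjoint paths within $U$ from its first slice to its last. By (L), each such path visits all $\ell$ slices.

Suppose there are $z$ such paths. They are also paths of $G(M[U])$, which has a layout of width at most $w_1$. By (S), at least $z/(2w_1)$ of them have pairwise disjoint spans. Discard those whose span contains the first or last event of a cell. At most $2s\ell$ paths are discarded.

Let $S$ be the span of a remaining path, and split $S$ into maximal intervals of $M$. Each interval lies strictly inside a cell, so two process edges join it to $U\setminus S$. At most $2w_1$ edges leave a segment of the layout. Hence there are at most $w_1$ intervals.

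The path moves between these intervals only along messages. The intervals it visits and the messages it uses therefore form a copy of a pattern with at most $w_1$ vertices. This copy has an interval in each of the $\ell$ slices. Copies obtained from different remaining paths are disjoint.

If $z$ is large, many of these copies have the same pattern and the same assignment of vertices to cells. Lemma 7 then gives a homomorphism to a wide pattern that separates vertices assigned to different cells. That pattern has at least $\ell$ vertices, contrary to the choice of $\ell$. ∎

Consider a member of width $n$ such that $m=\lfloor(n-2)/\ell\rfloor\ge2$. Starting from its second slice, form consecutive disjoint windows $U_1,\dots,U_m$. Partition each $U_k$ into $L_k$ and $R_k$ by Claim 10. Define the *blocks* and the *tube* of the member by

$$K_k=R_k\cup L_{k+1}\quad(1\le k<m),\qquad T=K_1\cup\dots\cup K_{m-1}.$$

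By (L), an edge leaving $K_k$ joins $R_k$ to $L_k$, or $L_{k+1}$ to $R_{k+1}$. In particular, at most $2b$ edges leave $T$, and each of them lies within $U_1$ or $U_m$.

Each $M[K_k]$ belongs to $\mathcal C_1$. Listing the blocks in order, each with its definable layout, gives a layout of $T$ of width at most $w_1+2b$. Members with $m<2$ receive no tube.

**The remainder.** Obtain $M'$ from $M$ by erasing every message whose two ends lie in the same tube. In a member with a tube, the ends of surviving messages lie in the first slice, in $U_1$, in $U_m$, or after $U_m$. So in every member, with or without a tube, they lie in at most $3\ell+1$ slices.

**Claim 11.** *The $\Gamma$-bands in $M'$ have bounded width.*

*Proof.* A band of $M'$ is also a band of $M$. By Claim 8, it suffices to bound the width $n$ of a band $B=(I_v)_v$ that is clean in $M$ and whose witnesses survive in $M'$. Assume $n>4s$.

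Give the events in slice $i$ of $B$ the *depth* $\min(i,\,n+1-i,\,2s+1)$. The events of depth $2s+1$ form the *middle* of $B$, a band of width $n-4s$. We first show that boundedly many members meet the middle.

A *zone* is a column of the middle, or a cell of $B$ outside the middle. Call a member *exceptional* if it contains the first or last event of a zone, and *ordinary* otherwise. Since members are disjoint, at most $x=2s(4s+1)$ of them are exceptional. A column of an ordinary member that meets a zone is contained in that zone, and so has a well-defined depth.

Call a member $D=(D_v)_v$ *aligned* if, after renaming its columns by an automorphism of $\Gamma$, we have $D_v\subseteq I_v$ for all $v$. We use this naming for aligned members. By (O), they are linearly ordered, in the same way in every column of $B$.

Suppose an ordinary member has a column at depth $\delta\ge s+1$. By (L), following a witness from a column at depth at least $2$ leads to a column inside $B$ and lowers the depth by at most one. Any two vertices of $\Gamma$ are joined by a path of at most $s-1$ arcs. So all columns of the member lie in $B$, at depth at least $\delta-s+1\ge2$. By (L) again, mapping each column to the column of $B$ containing it gives an endomorphism of $\Gamma$. By Lemma 5, the member is aligned.

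In particular, the ordinary members meeting the middle are aligned and lie at depth at least $s+2$. If there are any, let $D^-$ and $D^+$ be the first and last of them. Consider two consecutive aligned members $D,D'$ in the range from $D^-$ to $D^+$. Their *gaps* are the sets of events strictly between $D_v$ and $D'_v$, for $v\in V$.

Some member must meet one of these gaps. Otherwise, we could add the gaps to the last slice of $D$ and concatenate $D$ with $D'$. The resulting band is clean because $B$ is clean, and the score would increase by one.

A member meeting a gap is not aligned, since $D$ and $D'$ are consecutive. The gaps lie at depth at least $s+2$, so this member is exceptional. Each of its $s$ columns meets at most one gap, over all choices of $D,D'$. Hence there are at most $sx$ such pairs. Altogether, at most $z=(s+1)x+1$ members meet the middle.

The middle therefore meets at most $s(sz+1)$ atoms outside the members. Its witnesses survive in $M'$, so their ends lie in these atoms and in at most $zs(3\ell+1)$ cells of members. Claim 9 now bounds $n-4s$. ∎

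Thus $\mathcal C_2=\{M'\mid M\in\mathcal C\}$ satisfies $W(\mathcal C_2)\subseteq W(\mathcal C)\setminus\{\Gamma\}$. By induction, it has definable layouts, say of width at most $w_2$.

**Assembling the layout.** The *anchor* of a tube is the $\sqsubset$-least event of its member. It lies in the first slice, and hence outside the tube. Start with the definable layout of $M'$. Move the events of each tube to the position immediately after its anchor, and arrange them in the tube layout constructed above.

We bound the width of the resulting layout of $M$. Let $g$ map each event of a tube to its anchor and fix all other events. Each member is still connected in $G(M')$, because the witnesses in its first slice survive. An edge $\{e,f\}$ of $G(M)$ that does not lie inside a tube is an edge of $G(M')$. Extend it to a walk in $G(M')$ from $g(e)$ to $g(f)$, by adding a path inside the relevant member at each end that lies in a tube. At most $2b$ edges leave each tube, and members are disjoint. So each edge of $G(M')$ belongs to at most $2b+1$ of these walks.

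A cut of the new layout splits at most one set consisting of a tube and its anchor. At most $w_1+4b$ crossing edges have an end in that tube. For all other crossing edges $\{e,f\}$, the events $g(e)$ and $g(f)$ lie on opposite sides of one fixed cut of the layout of $M'$. Their walks cross that cut, so there are at most $(2b+1)w_2$ of them. The width is therefore at most

$$w_1+4b+(2b+1)w_2.$$

**Definability.** Use set parameters to mark:

- the events of members, and the first events of their columns and cells;
- one witness for each arc in each slice;
- the first slices of the chosen windows, the union of the sets $L_k$, and the events of tubes;
- the erased messages.

Two cells belong to the same slice exactly when they are linked by a chain of fewer than $s$ marked witnesses. The same holds for columns and members. Two slices of a member can be compared in any one column. Consequently, FO formulas define the map $g$, membership in the same tube or block, and the order of the blocks in a tube.

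To compare two events in one block, relativize the formula for $\mathcal C_1$ to that block. Blocks are disjoint, so one tuple of sets holds the parameters for all blocks. To define the layout of $M'$, use the formula for $\mathcal C_2$ with $\lhd$ restricted to surviving messages. The final layout compares events first by their images under $g$. It breaks ties by placing the anchor first and then using the tube layout. This is a single FO formula, independent of $M$.

The induction is complete, and so is the proof of Theorem 6. ∎

## 4 From the Grid Theorem to CFMs

### 4.1 Translation of MSO Sentences along Layouts

**Proposition 12.** *Suppose $\mathcal C$ has definable layouts. For every MSO sentence $\Phi$, there is a CFM that accepts only models of $\Phi$ and accepts all its models in $\mathcal C_\Sigma$.*

*Proof.* Let $\varphi$ define layouts of width at most $w$. By (S), the edges of an MSC with such a layout can be coloured with $2w$ colours so that edges of the same colour have disjoint spans.

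Annotate each event with its process and label. For each incident edge, also record its kind ($\to$ or $\lhd$), its orientation, its colour, and whether its other end is earlier or later in the layout. Reading the annotations along the layout gives a word over a fixed finite alphabet. The other end of an edge is the nearest position in the indicated direction that mentions the same colour. Thus $\to$ and $\lhd$ are FO-definable in the word, and $\le$ is MSO-definable.

It follows that $\Phi$ translates into an MSO sentence about words. By the Büchi–Elgot–Trakhtenbrot theorem, this sentence is equivalent to an EMSO sentence $\Phi'$.

Now consider the following EMSO sentence about MSCs. It guesses the parameters of $\varphi$ and an annotation. It checks in FO that $\varphi$ defines a total order and that decoding the annotated word gives the MSC itself. Finally, it asserts $\Phi'$, with the order of the word replaced by $\varphi$. This sentence implies $\Phi$, and it holds in every model of $\Phi$ in $\mathcal C_\Sigma$. Fact 2 turns it into a CFM. ∎

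### 4.2 A Sentence That Cannot Be Implemented on Grids

Let $S_n$ be the set of permutations of $\{1,\dots,n\}$. Let $\operatorname{cov}(n)$ be the least number of sets of the form $A\times B$, with $A,B\subseteq S_n$, whose union is exactly

$$H_n=\{(\sigma,\tau)\mid\tau\sigma\text{ is a cycle of length }n\}.$$

The next fact bounds the nondeterministic communication complexity of deciding whether two bipartite perfect matchings form a Hamiltonian cycle.

**Fact 13** (Raz and Spieker [17]). $\log\operatorname{cov}(n)=\Omega(n\log\log n)$.

We apply it by the usual cut-and-paste argument.

**Lemma 14.** *Suppose MSCs $M(\sigma,\tau)$, for $\sigma,\tau\in S_n$, are obtained by joining a part depending only on $\sigma$ to a part depending only on $\tau$, along a fixed interface of $k$ edges. Suppose a CFM accepts $M(\sigma,\tau)$ exactly when $(\sigma,\tau)\in H_n$. If it has at most $K$ message values and at most $K$ states per process, then $\operatorname{cov}(n)\le K^{k+|P|}$.*

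*Proof.* For an accepting run, record the value or state on each interface edge, together with the tuple of last states. Runs on $M(\sigma,\tau)$ and $M(\sigma',\tau')$ with the same record combine into an accepting run on $M(\sigma,\tau')$ with that record. So the pairs admitting a given record form a set $A\times B$. The union of these sets is $H_n$. ∎

Let $\Sigma_0=\{-3,\dots,3\}\cup\{\mathsf{goal}\}$. Write $\to^d$ for $d$ steps along a process, backward if $d<0$. Define

$$
\pi_0=\Bigl(\,\bigcup_{d=-3}^{3}\{d\}?\cdot{\to^d}\Bigr)\cdot({\lhd}\cup{\lhd^{-1}}),
\qquad
\xi_0=\mathsf A\langle\pi_0^*\rangle\,\mathsf{goal}.
$$

A $\pi_0$-step moves by the offset given by the current label and then crosses a message.

**Proposition 15.** *If $\mathcal C$ is hereditary and has unbounded tree-width, then $\xi_0$ is not implementable over $\mathcal C$.*

*Proof.* Fix $n\ge2$ and put $t=2n+1$. By Theorem 6, some MSC in $\mathcal C$ contains a $(t,n)$-grid. By heredity, the grid itself belongs to $\mathcal C$. In cell $i$ of column $j$, let $a_{j,i}$ be the event matched with column $j-1$, and let $b_{j,i}$ be the event matched with column $j+1$. Column $0$ has only $b$-events, and column $t$ has only $a$-events.

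Call a product of disjoint adjacent transpositions a *round*. By odd–even transposition sorting [13, Section 5.3.4], every permutation in $S_n$ is a product of $n$ rounds. Fix such a factorization for each permutation, and write $\sigma=\rho_n\cdots\rho_1$ and $\tau=\rho_{2n}\cdots\rho_{n+1}$. Define $M(\sigma,\tau)$ by labelling the grid as follows.

- For $0<j<t$, label $a_{j,i}$ with the offset to $b_{j,\rho_j(i)}$, and label $b_{j,i}$ with the offset to $a_{j,i}$.
- Label $b_{0,1}$ with $\mathsf{goal}$, and all other events of columns $0$ and $t$ with $0$.

Cells have at most two events, so all offsets lie between $-3$ and $3$.

From $a_{1,i}$, successive $\pi_0$-steps lead through the $a$-events to $a_{t,\tau\sigma(i)}$. They return through the $b$-events, without changing slice, to $b_{0,\tau\sigma(i)}$. Unless this event is the goal, the next step leads to $a_{1,\tau\sigma(i)}$. Every event lies on one of these $n$ round trips. Hence $M(\sigma,\tau)\models\xi_0$ if and only if $(\sigma,\tau)\in H_n$.

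Columns $0,\dots,n$ depend only on $\sigma$, and the others only on $\tau$. The two parts are joined by $n$ messages. They are joined by at most $t$ process edges, since the $t+1$ columns are intervals covering all events. An implementation of $\xi_0$ would therefore give $\operatorname{cov}(n)\le K^{3n+1+|P|}$ for a constant $K$ and all $n$. This contradicts Fact 13. ∎

*Proof of Theorem 3.* Theorem 6 and Proposition 12 show that (1) implies (2). Complements of CFM languages and CPDL sentences are MSO-definable, so (2) implies (3) and (4).

If (1) fails, then (4) fails by Proposition 15. Moreover, $\neg\xi_0$ says that some nonempty set of events is closed under $\pi_0$ and contains no goal. Since $\pi_0$ is FO-definable, this is an EMSO sentence, and so it is equivalent to a CFM. A complement of this CFM over $\mathcal C$ would implement $\xi_0$. Hence (3) fails too. ∎

## 5 Applications

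### 5.1 Languages of Bounded Tree-Width

The equivalence of CFMs and MSO logic for existentially bounded languages [8] extends as follows. Example 1 shows that the extension is proper.

**Corollary 16.** *A set of labelled MSCs of bounded tree-width is the language of a CFM if and only if it is MSO-definable.*

*Proof.* One direction follows from Fact 2. For the other, apply Theorem 6 and Proposition 12 to the class of underlying unlabelled MSCs. ∎

### 5.2 PDL with Converse

The MSCs in [4, 16] have no internal events, and an event's label records only its communication action. The answer to their question is negative in that setting too.

**Theorem 17.** *If $|P|\ge2$, there is a CPDL sentence with one star and no label tests that is not equivalent to any CFM or EMSO sentence. This holds even over MSCs without internal events.*

*Proof.* We use two processes $p$ and $q$. Process $q$ answers each message immediately. Writing $!$ for a send and $?$ for a receive, process $p$ executes

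$$!^n\;u_1\cdots u_{2n}\;?^n.$$

Each $u_j$ is a concatenation of factors $?!$ and $??!!$ with $n$ receives in total. It encodes the round $\rho_j$ whose transpositions are given by the factors $??!!$. Factorizing $\sigma$ and $\tau$ as before defines an MSC $M(\sigma,\tau)$.

Let $\mathsf{snd}=\langle\lhd\rangle$ and $\mathsf{rcv}=\langle\lhd^{-1}\rangle$, and put

$$
\begin{aligned}
\mathsf{fwd}&=\bigl({\to}\;\cup\;{\to}\cdot\{\mathsf{rcv}\}?\cdot{\to}\cdot{\to}\bigr)\cdot\{\mathsf{snd}\}?\\
\mathsf{back}&=\bigl({\leftarrow}\cdot{\leftarrow}\;\cup\;{\leftarrow}\cdot\{\langle\leftarrow\rangle\mathsf{snd}\}?\bigr)\cdot\{\mathsf{rcv}\}?\\
\pi_1&={\lhd}\cdot{\to}\cdot{\lhd}\cdot\bigl(\mathsf{fwd}\cup\{\neg\langle\mathsf{fwd}\rangle\}?\bigr)\\
&\qquad\cup\;{\lhd^{-1}}\cdot{\leftarrow}\cdot{\lhd^{-1}}\cdot\bigl(\mathsf{back}\cup\{\neg\langle\mathsf{back}\rangle\}?\bigr).
\end{aligned}
$$

Within $u_j$, the path $\mathsf{fwd}$ maps the $i$-th receive to the $\rho_j(i)$-th send, and $\mathsf{back}$ maps the $i$-th send to the $i$-th receive. They are undefined on the final $n$ receives and on the initial $n$ sends, respectively. The path ${\lhd}\cdot{\to}\cdot{\lhd}$ maps each send of $p$ to the receipt of its answer.

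Starting from the $i$-th initial send, $\pi_1$ therefore moves through sends of $p$ to the $\tau\sigma(i)$-th final receive. It returns through receives of $p$ to the $\tau\sigma(i)$-th initial send. These trips cover all events of $p$. Hence

$$\mathsf A\bigl(\neg p\vee\langle\pi_1^*\rangle\neg\langle\leftarrow\rangle\bigr)$$

holds in $M(\sigma,\tau)$ exactly when $(\sigma,\tau)\in H_n$.

Cut $p$ after $u_n$, and cut $q$ after its answers to all messages sent up to that point. The interface consists of $n$ messages and two process edges. Lemma 14 and Fact 13 exclude an equivalent CFM, and Fact 2 then excludes an equivalent EMSO sentence. ∎

**Remark 18.** A recent preprint of Zhang [22] improves the bound in Fact 13 to $\Omega(n\log n)$. The MSCs in Proposition 15 and Theorem 17 have $O(n^2)$ events. With Zhang's bound, the same proofs show that a CFM that is correct up to $N$ events needs $N^{\Omega(1)}$ states or message values. No other statement here depends on this improvement.

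### 5.3 The Limit of Decidable Verification

The *nonemptiness problem over $\mathcal C$* asks whether a given CFM accepts some labelling of an MSC in $\mathcal C$. The next result needs no closure assumption.

**Theorem 19.** *Nonemptiness is undecidable over every class of unbounded tree-width. Over an MSO-definable class, it is decidable if and only if the class has bounded tree-width.*

*Proof.* Consider a finite set of tiles with horizontal, vertical, and border constraints. It is undecidable whether it tiles some rectangle with at least two rows and two columns [9]. From such a set, we construct an EMSO sentence $\Psi$.

The sentence guesses disjoint intervals, called columns, a partition of each column into intervals, called cells, and a tile for each cell. It flags some columns as first and some others as last. It also selects some messages, and designates one end of each as its tail and the other as its head. Its FO part checks the following.

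- Some column is first, and every column has at least two cells.
- Each cell has exactly one tail, except in last columns, where it has none. Each cell has exactly one head, except in first columns, where it has none.
- For every column that is not last, the selected messages map its cells, from tails to heads, bijectively and in order onto the cells of one column.
- Cells joined by a selected message satisfy the horizontal constraints, and consecutive cells of a column satisfy the vertical constraints. The border constraints hold in first and last columns and in the first and last cell of each column.

In a model of $\Psi$, the successor map on columns is injective and never leads to a first column. Starting from a first column, it therefore reaches a last column without repetition. The columns visited form a tiled rectangle.

Conversely, suppose a rectangle with $t+1$ columns and $n$ rows can be tiled. Then every MSC containing a $(t,n)$-grid satisfies $\Psi$. If $\mathcal C$ has unbounded tree-width, it has such an MSC by Theorem 6. So $\Psi$ has a model in $\mathcal C$ exactly when some rectangle can be tiled. Fact 2 completes the reduction.

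The remaining direction is known. CFM languages are MSO-definable, and MSO satisfiability is decidable over an MSO-definable class of bounded tree-width [7, 15]. ∎

## 6 Conclusion

For hereditary classes of finite MSCs, bounded tree-width is exactly the condition under which the theorem of Büchi, Elgot, and Trakhtenbrot holds for CFMs. When the tree-width is bounded, MSCs can be arranged along a definable line and treated as words. When it is unbounded, the class contains grids, and a single Kleene star with converse already defeats every CFM.

Three questions remain. Our bound on cutwidth in terms of tree-width comes from repeated uses of Ramsey's theorem, and we do not know its true growth. We also do not know whether heredity can be dropped from Theorem 3; it is used only to remove the messages outside a grid in Proposition 15. Finally, our induction chooses an optimal finite packing, so an extension to infinite MSCs needs a further argument.
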